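\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}
\newtheorem*{Def*}{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\newcommand{\Dt}{D^{\times}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sminus}{\smallsetminus}
\numberwithin{equation}{section}

\begin{document}

\title[The congruence subgroup theorem for valuation graphs]{A short proof of the congruence subgroup theorem for valuation graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be an infinite division ring and $N$ a normal subgroup of finite index in $\Dt$ with $-1\in N$. Efrat, Rapinchuk and Segev proved that if $\Dt/N$ supports a V-graph of diameter at least $4$, then $N$ is open for a non-trivial valuation, provided that $D$ is commutative or is finite-dimensional over a field of finite transcendence degree. We give a short proof, which needs neither restriction on $D$. The same construction yields their theorems on valuation-like maps and on finitely many valuations.
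\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{valuation} of a division ring $D$ is a homomorphism $v$ from $\Dt$ onto a totally ordered group, not necessarily commutative, such that $v(a+b)\ge\min(v(a),v(b))$ whenever $a$, $b$ and $a+b$ are non-zero. We put $v(0)=\infty$. A subgroup of $\Dt$ is \emph{open} for $v$ if it contains $\{1+t\mid v(t)>\delta\}$ for some $\delta\ge0$ in the value group.

Efrat, Rapinchuk and Segev \cite{ERS} showed that the openness of a normal subgroup of finite index can be detected by a graph on the quotient group. The purpose of this paper is to give a direct proof of their theorem.

\subsection{Valuations from V-graphs}
Throughout, $D$ is an infinite division ring and $N$ is a normal subgroup of $\Dt$ of finite index $m$, with $-1\in N$. We write $a^*=aN$. Let $\Delta$ be an undirected graph on the non-trivial cosets of $N$, and let $d$ be its distance function, which may take the value $\infty$.

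\begin{Def*}[\cite{ERS}]
The graph $\Delta$ is a \emph{V-graph} if the following hold for all $a,b,c\in\Dt\sminus N$:
\begin{itemize}
\item[(V1)] $a-b\in N$ implies $d(a^*,b^*)\le1$;
\item[(V2)] $d(a^*,b^*)\le1$ implies $d((a^{-1})^*,b^*)\le1$;
\item[(V3)] $ab\notin N$, $d(a^*,c^*)\le1$ and $d((ab)^*,c^*)\le1$ together imply $d(b^*,c^*)\le1$.
\end{itemize}
One then says that $\Dt/N$ \emph{supports} $\Delta$.
\end{Def*}

\begin{thmA}
If $\Dt/N$ supports a V-graph of diameter $\ge4$, then $N$ is open for a non-trivial valuation of $D$.
\end{thmA}

This is \cite[Theorem A]{ERS} without the assumption, made there, that $D$ is commutative or finite-dimensional over a field of finite transcendence degree over its prime field. The proof occupies \S\S2--5 and has three steps. Put $T=1-N$, and call a set \emph{bounded} if some finite intersection of sets $gT$, $g\in\Dt$, multiplies it into $T$.

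\smallskip
\noindent\textbf{Step 1.} Two vertices at distance $\ge3$ give a bounded subring $R$ of $D$ that is stable under conjugation (\S3).

\smallskip
\noindent\textbf{Step 2.} If the distance is $\ge4$, then $R$ contains $n$ or $n^{-1}$ for each $n\in N$ (\S5).

\smallskip
\noindent\textbf{Step 3.} For any such ring, $\OO=\{x\in D\mid x^m\in R\}$ is a valuation ring covered by finitely many sets $gR$ (\S4).

\smallskip
Thus $\OO$ is bounded. This shows at once that the valuation is non-trivial and that $N$ is open. The only outside results used are the Hales--Jewett theorem, H\"older's theorem on archimedean groups, and the transfer to a central subgroup.

\subsection{Valuation-like maps and finitely many valuations}
In \cite{ERS}, Theorem A is reached through two further theorems. We do not need them for Theorem A, but we derive them in \S\S6--7 from the same ring $R$.

Let $\varphi$ be a homomorphism from $N$ onto a partially ordered group, written additively. Put $N_{>\alpha}=\{n\in N\mid\varphi(n)>\alpha\}$, and define $N_{\ge0}$ and $N_{\le0}$ in the same way. The map $\varphi$ is \emph{strongly leveled}, of \emph{s-level} $\alpha\ge0$, if $N_{>\alpha}\ne\emptyset$ and $1\pm N_{>\alpha}\subseteq N_{\le0}$. If moreover the order is total, $\varphi$ is a \emph{strong valuation-like map}.

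\begin{thmB}[{\cite[Theorem B]{ERS}}]
Let $\Dt/N$ support a V-graph $\Delta$. Then $N$ has
\begin{enumerate}
\item a strongly leveled map, if $\diam(\Delta)\ge3$;
\item a strong valuation-like map, if $\diam(\Delta)\ge4$;
\item a strong valuation-like map of s-level $0$, if $\diam(\Delta)\ge5$.
\end{enumerate}
If $D$ is finite-dimensional over a central subfield $k$, then for each of these maps $N_{\ge0}$ contains a $k$-basis of $D$.
\end{thmB}

The map in (1) is attached to a vertex $Y$ at distance $\ge3$ from some other vertex. We denote it by $\varphi_Y$; it is the same map as in \cite{ERS} (see \S6).

\begin{thmC}[{\cite[Theorem C]{ERS}}]
Let $D$ be finite-dimensional over a central subfield $k$ of finite transcendence degree over its prime field, and let the center $F$ of $D$ be separable over $k$. Let $X,Y$ be vertices at distance $\ge3$ in a V-graph supported by $\Dt/N$, and suppose that $\varphi_Y(N\cap k^\times)$ is totally ordered. Then:
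\begin{enumerate}
\item $\varphi_Y$ restricts to a strong valuation-like map on $N\cap k^\times$;
\item $N\cap k^\times$ is open for a height one valuation $v$ of $k$;
\item there is a set $\Sigma$ of extensions of $v$ to $F$, with $1\le|\Sigma|\le[F:k]$, such that each $w\in\Sigma$ has a unique extension $\widetilde w$ to $D$, and $N$ is open in the topology defined by these $\widetilde w$ together.
\end{enumerate}
\end{thmC}

\subsection{The origin of the method}
The method began with Segev's work \cite{Seg} on the commuting graph of $\Dt/N$. Rapinchuk and Segev \cite{RS} introduced valuations into it and treated commuting graphs of diameter $\ge4$. It was developed further in \cite{RSS} and \cite{R}, and Efrat \cite{E} adapted it to Milnor $K$-graphs of fields. Both kinds of graphs are V-graphs.

Several of our ingredients come from these papers. Up to sign and inversion, the sets $T\cap Z$ and the monoids $M_Z$ of \S3 are those of \cite[\S3]{Seg}. The two computations with $1-ab$, in Lemmas \ref{lem:mult} and \ref{lem:V}, are forms of \cite[(2.8), (2.9)]{Seg} and \cite[Lemma 6.9]{RS}. Lemma \ref{lem:add} is a variant of \cite[Proposition 4.5(5)]{ERS}, which is based on \cite{RSS}. Passing to integral elements is the idea of the commutative case \cite[Theorem 4.1]{RS}.

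Two ideas come from elsewhere. For fields, the topology generated by the sets $gT$ was studied by Dupont, Hasson and Kuhlmann \cite{DHK}, following Koenigsmann; bounded sets are a standard tool for such topologies \cite{KD}. Lemma \ref{lem:order} is close to the theorem of Neumann and Shepperd \cite{NS} on finite extensions of ordered groups.

The simplification comes from combining these as follows. The proof in \cite{ERS} constructs a leveled map on $N$, obtains from it a valuation of the center, and extends that valuation to $D$ by means of completions and results of \cite{RSS} and \cite{R}. Here we show that the monoids $M_Z$ are bounded. This lets us multiply all their conjugates together and define the valuation ring directly in $D$.

\section{Neighborhoods and bounded sets}

No graph is used in this section. Call a subset of $D$ \emph{invariant} if it is stable under conjugation by $\Dt$. The set
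\[
T=\{t\in D\mid 1-t\in N\}
\]
is invariant, contains $0$ and does not contain $1$. For $g\in\Dt$ we have
\[
gT=Tg=\{t\in D\mid g-t\in gN\}.
\]

\begin{Def}
A \emph{neighborhood} is a subset of $D$ that contains $g_1T\cap\dots\cap g_rT$ for some $g_1,\dots,g_r\in\Dt$. A set $S\subseteq D$ is \emph{bounded} if $US\subseteq T$ for some neighborhood $U$.
\end{Def}

Here $US=\{us\mid u\in U,\ s\in S\}$. Neighborhoods are closed under finite intersections and under multiplication by elements of $\Dt$.

\begin{lemma}[{Turnwald \cite[Proposition 1.3]{Tu}}]\label{lem:Tu}
Every neighborhood meets every coset of $N$.
\end{lemma}

\begin{proof}
We recall the argument. Let $g_1,\dots,g_r\in\Dt$ and $E=\{0,g_1^{-1},\dots,g_r^{-1}\}$. By the Hales--Jewett theorem \cite{HJ}, there is an $\ell$ such that every coloring of $E^\ell$ with $m+1$ colors has a monochromatic combinatorial line. As $D$ is infinite, we can choose $z_1,\dots,z_\ell\in D$ with no non-empty subsum equal to $0$. Color $(e_i)\in E^\ell$ by the set $(\sum z_ie_i)N$. A monochromatic line gives $s\in D$ and $z\in\Dt$ with $(s+ze)N=sN$ for all $e\in E$. Then $s\ne0$ and $1+s^{-1}zg_i^{-1}\in N$, so $-s^{-1}z\in Tg_i$ for all $i$. Hence every neighborhood contains a non-zero element.

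Now let $U$ be a neighborhood and let $h_1,\dots,h_m$ represent the cosets of $N$. Take $c\ne0$ in $\bigcap h_j^{-1}U$. The elements $h_jc$ lie in $U$ and represent all the cosets.
\end{proof}

\begin{lemma}\label{lem:bdd}
\begin{enumerate}
\item If $S$ is bounded and $U$ is a neighborhood, then $U'S\subseteq U$ for some neighborhood $U'$.
\item Finite sets are bounded, and so are subsets, finite unions and finite products of bounded sets.
\item $D$ is not bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): If $U\supseteq\bigcap g_iT$ and $U_1S\subseteq T$, take $U'=\bigcap g_iU_1$.

(2): We have $0\in T$ and $(g^{-1}T)g=T$, so points are bounded. The claim for products follows from (1), and the rest is clear.

(3): A neighborhood contains some $u\ne0$, and $uD$ contains $1\notin T$.
\end{proof}

\section{The case where $\diam(\Delta)\ge3$}

From now on $\Delta$ is a V-graph supported by $\Dt/N$, and $X,Y$ are vertices with $d(X,Y)\ge3$. We regard vertices as subsets of $D$. For each vertex $Z$ put
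\[
M_Z=\{n\in N\mid n(T\cap Z)\subseteq T\}.
\]
This is a submonoid of $N$, and $gM_Zg^{-1}=M_{gZg^{-1}}$ for $g\in\Dt$. In particular, $N$ normalizes $M_Z$. The goal of this section is the following.

\begin{prop}\label{prop:R}
There is a bounded invariant subring $R$ of $D$ containing $M_X$ and $M_Y$.
\end{prop}

For $c\in\Dt\sminus N$, let $C(c)$ be the union of $N$ and the vertices at distance $\le1$ from $c^*$. By (V2) and (V3), $C(c)$ is a subgroup of $\Dt$. By (V1) it contains $c+N$. So for every coset $Z$ of $N$,
\begin{equation}\label{eq:C}
c\in N+Z\quad\Longrightarrow\quad Z\subseteq C(c).
\end{equation}
No $C(c)$ contains both $X$ and $Y$. Being a group, it cannot contain both $XY$ and $Y$ either. Since $0\notin N+Y$, it follows that
\begin{align}
(N+X)\cap(N+Y)&\subseteq N,\label{eq:1}\\
(N+XY)\cap(N+Y)&\subseteq N.\label{eq:2}
\end{align}
In the rest of this section the graph is used only through these two inclusions and their counterparts with $X$ and $Y$ interchanged. The sets $T\cap X$ and $T\cap Y$ are non-empty by Lemma \ref{lem:Tu}.

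\begin{lemma}\label{lem:mult}
Let $a\in T\cap X$ and $b\in T\cap Y$. Then $ab\in T$, and $ub\in T$ for all $u\in T\cap aT$. The monoids $M_X$ and $M_Y$ are bounded.
\end{lemma}

\begin{proof}
We have
\[
1-ab=(1-a)+a(1-b)=(1-b)+(1-a)b,
\]
so $1-ab\in N$ by \eqref{eq:1}. If $u\in T\cap aT$, then $1-u\in N$ and $a-u\in X$. Hence
\[
1-ub=(1-ab)+(a-u)b=(1-b)+(1-u)b
\]
lies in $N$ by \eqref{eq:2}. As $T\cap aT$ does not depend on $b$, the set $T\cap Y$ is bounded. Therefore so is $M_Y\subseteq(T\cap Y)b^{-1}$. The case of $M_X$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:add}
The additive group generated by a bounded set is bounded.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:bdd}(1), it suffices to find a neighborhood $U_0$ that generates an additive group contained in $T$. Fix $a\in T\cap X$ and $b\in T\cap Y$, and put
\begin{align*}
U_0&=aT\cap(-a)T\cap bT\cap(-b)T=\{t\in D\mid a\pm t\in X,\ b\pm t\in Y\},\\
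W&=\{w\in D\mid w-a\in N,\ w-b\in N\}.
\end{align*}
Let $w\in W$ and $t\in U_0$. By \eqref{eq:1}, both $w$ and $w-a-b$ lie in $N$. Then
\[
w+t-a=w-(a-t)=(w-a-b)+(b+t)
\]
lies in $N$, again by \eqref{eq:1}. In the same way $w+t-b\in N$. Thus $W+U_0\subseteq W\subseteq N$. Since $1\in W$ and $U_0=-U_0$, we get $1-s\in N$ for every $s$ in the additive group generated by $U_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:R}]
Let $M$ be the product of all those monoids $M_Z$ that are bounded. There are finitely many, so $M$ is bounded. They normalize one another, so $M$ is a monoid and does not depend on the order of the factors. Conjugation permutes them, by Lemma \ref{lem:bdd}(2), so $M$ is invariant. By Lemma \ref{lem:mult}, $M$ contains $M_X$ and $M_Y$. Let $R$ be the additive group generated by $M$. It is an invariant subring, and it is bounded by Lemma \ref{lem:add}.
\end{proof}

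\section{Valuations from invariant subrings}

This section is independent of \S\S2--3. In it $R$ denotes any invariant subring of $D$ such that
\begin{equation}\label{eq:total}
n\in R\ \text{ or }\ n^{-1}\in R,\qquad\text{for every }n\in N.
\end{equation}

\begin{prop}\label{prop:val}
The set $\OO=\{x\in D\mid x^m\in R\}$ equals $\{x\in D\mid v(x)\ge0\}$ for a valuation $v$ of $D$, possibly trivial. Moreover, $R\subseteq\OO\subseteq g_1R\cup\dots\cup g_mR$ for suitable $g_1,\dots,g_m\in\Dt$.
\end{prop}

We begin with a lemma that is trivial when $D$ is commutative. It uses two classical facts. First, a totally ordered group with no non-trivial proper convex subgroup is archimedean, and hence abelian by H\"older's theorem \cite[Ch.~IV]{Fu}. Second, if a group has a central subgroup of finite index $r$, then $g\mapsto g^r$ is a homomorphism into that subgroup, namely the transfer \cite[10.1.3]{Ro}.

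\begin{lemma}\label{lem:order}
If $a,b\in\OO$, then $ab\in\OO$.
\end{lemma}

\begin{proof}
We may assume that $ab\ne0$. Put $G=\langle a,b\rangle$ and $H=G\cap N$. The index of $H$ in $G$ divides $m$, so $H$ is finitely generated. Let $H_0=H\cap R^\times$. By \eqref{eq:total}, the image of $H\cap R$ is the non-negative cone of a total order on $H/H_0$, and conjugation by $G$ preserves this order. If $H=H_0$, then $(ab)^m\in H\subseteq R$ and we are done.

Otherwise $H/H_0$ has a largest proper convex subgroup $K/H_0$, because it is finitely generated and its convex subgroups form a chain. Then $K$ is normal in $G$, and the ordered group $H/K$ is abelian by the first fact. The finite group $G/H$ acts on $H/K$ preserving the order. An order-preserving permutation of finite order of a totally ordered set is the identity, so $H/K$ is central in $G/K$.

By the second fact, $\tau(g)=g^mK$ defines a homomorphism $G\to H/K$. It is non-trivial, since $H/K$ is non-trivial and torsion-free. So $\tau(a)$ and $\tau(b)$, which are both $\ge1$, are not both $1$. Hence $\tau(ab)>1$. Therefore $(ab)^{-m}\notin R$, and $(ab)^m\in R$ by \eqref{eq:total}.
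\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:val}]
The set $\OO\sminus\{0\}$ is an invariant monoid, and it contains $x$ or $x^{-1}$ for each $x\in\Dt$. It is therefore the inverse image of the non-negative cone under a homomorphism $v$ from $\Dt$ onto a totally ordered group. Since $a+b=a(1+a^{-1}b)$, the map $v$ is a valuation provided that $1+\OO\subseteq\OO$.

Let $x\in\OO$, and let $A$ be the intersection of $R$ with the subfield generated by $x$. Then $x$ is integral over the commutative ring $A$, and hence so is $y=(1+x)^m$. Suppose that $y\notin R$. Then $y\in N$, so $y^{-1}\in A$. Multiplying an equation of integral dependence of degree $r$ for $y$ by $y^{1-r}$ gives $y\in A$, a contradiction. Thus $1+x\in\OO$.

Clearly $R\subseteq\OO$. Also $\OO\cap N\subseteq R$: if $n^m$ and $n^{-1}$ lie in $R$, then so does $n$. Each coset $gN$ has a representative of value $\le0$, namely $g$ or $g^{1-m}$. Let $g_1,\dots,g_m$ be such representatives. A non-zero element of $\OO$ has the form $g_in$ with $n\in N$, and then $v(n)\ge0$, so $n\in R$.
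\end{proof}

\section{The case where $\diam(\Delta)\ge4$}

In this section we assume that $d(X,Y)\ge4$, and we prove Theorem A. The stronger hypothesis is used only for the following lemma.

\begin{lemma}\label{lem:V}
If $a\in X$, $b\in Y$ and $ab\in T$, then $a\in T$ or $b\in T$.
\end{lemma}

\begin{proof}
Suppose that $c=1-a$ and $e=1-b$ both lie outside $N$. Since $c=1-a=(1-ab)-ae$, \eqref{eq:C} shows that $C(c)$ contains $a$ and $ae$, and hence $e$. It also shows that $C(e)$ contains $b$. Consecutive terms of $X,c^*,e^*,Y$ are therefore at distance $\le1$, contrary to $d(X,Y)\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $R$ be the ring of Proposition \ref{prop:R}. We check \eqref{eq:total}. Let $n\in N\sminus M_Y$, and pick $b\in T\cap Y$ with $nb\notin T$. For every $a\in T\cap X$ we have $(an^{-1})(nb)=ab\in T$ by Lemma \ref{lem:mult}. By Lemma \ref{lem:V}, $an^{-1}$ lies in $T$, and so does its conjugate $n^{-1}a$. Thus $n^{-1}\in M_X$, which proves \eqref{eq:total}.

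Let $v$ and $\OO$ be as in Proposition \ref{prop:val}. Then $\OO\subseteq\bigcup g_iR$ is bounded, so $u\OO\subseteq T$ for some $u\in\Dt$. Since $1\notin T$, we have $u^{-1}\notin\OO$. So $v(u)>0$, and $v$ is non-trivial. Finally,
\[
\{1+t\mid v(t)\ge v(u)\}=1-u\OO\subseteq N,
\]
so $N$ is open.
\end{proof}

\section{Valuation-like maps}

In this section we prove Theorem B. We assume again only that $d(X,Y)\ge3$. Let
\[
\varphi_Y\colon N\to N/(M_Y\cap M_Y^{-1})
\]
be the quotient map, with the partial order for which $N_{\ge0}=M_Y$. For $y\in Y$ this is the map $\varphi_{y^*}$ of \cite[\S3]{ERS}. Indeed, $\varphi_{y^*}(n)\ge0$ is defined to mean that $s+y\in N$ implies $s+ny\in N$ for all $s\in N$, and the substitution $b=-ys^{-1}$ turns this into $n\in M_Y$.

Fix $a\in T\cap X$ and put $U=T\cap aT$. The first part of the next lemma extends \cite[Proposition 4.5(1)]{ERS}.

\begin{lemma}\label{lem:level}
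\begin{enumerate}
\item $1-U\subseteq M_Y\cap M_Y^{-1}$.
\item If $\pi\in N$ and $\pm\pi M_Y\subseteq U$, then $\alpha=\varphi_Y(\pi)$ is positive and is an s-level of $\varphi_Y$.
\item If $D$ is finite-dimensional over a central subfield $k$, then $M_Y$ contains a $k$-basis of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Let $a'\in T\cap X$ and $b\in Y$. The elements $1-b$ and $1-(1-a')b$ lie in $N+Y$ and differ by $a'b\in XY$. By \eqref{eq:2}, if one of them is in $N$, then so is the other. Hence $1-a'\in M_Y\cap M_Y^{-1}$. Now let $t\in U$. Then $1-t=(1-a)(1-a')$, where $a'=(1-a)^{-1}(t-a)$. This $a'$ lies in $T\cap X$, and (1) follows.

(2): We have $\pi\in U\cap N$, so $\pi\in M_Y$ by Lemma \ref{lem:mult}. Also $\pi^{-1}\notin M_Y$, since $1\notin U$. Thus $\alpha>0$ and $\pi^2\in N_{>\alpha}$. Finally $N_{>\alpha}\subseteq\pi M_Y$, so $1\pm N_{>\alpha}\subseteq1-U\subseteq\ker\varphi_Y$.

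(3): Let $e_1,\dots,e_r$ be a basis, and take $c\ne0$ in $\bigcap e_j^{-1}U$. The elements $e_jc$ form a basis inside $U$, and $U\subseteq1-M_Y$ by (1). So $M_Y$ spans $D$.
\end{proof}

\begin{proof}[Proof of Theorem B]
(1): The set $M_Y\cup(-M_Y)$ is bounded. By Lemmas \ref{lem:bdd}(1) and \ref{lem:Tu}, there is a $\pi$ as in Lemma \ref{lem:level}(2).

(2): Let $d(X,Y)\ge4$, and take $v$ and $u$ from the proof of Theorem A. The restriction $v\colon N\to v(N)$ is a strong valuation-like map of s-level $v(u^m)$.

(3): Let $d(X,Y)\ge5$. We show that the map in (2) has s-level $0$, adapting \cite[\S6]{ERS}. Let $n\in N$ with $v(n)>0$. Since $v(1\pm n)=0$, and $n$ may be replaced by $-n$, it suffices to prove that $1+n\in N$.

Neither of $\pm n^{-1}$ lies in $M_X\cup M_Y\subseteq\OO$. So there are $x\in T\cap X$ and $y\in T\cap Y$ such that $x'=x-n$ and $y'=y+n$ lie outside $N$. By (V1), $d(x'N,y'N)\ge3$. By \eqref{eq:1} we have $1-x-y\in N$. Now \eqref{eq:1} for the vertices $x'N$ and $y'N$ shows that $1-x'=(1-x-y)+y'$ lies in $N$. Hence $1+n=(1-x')+x\in N+X$. By symmetry $1+n\in N+Y$, so $1+n\in N$.

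In all three cases $N_{\ge0}\supseteq M_Y$, so the last assertion follows from Lemma \ref{lem:level}(3).
\end{proof}

\section{Finitely many valuations}

In this section we prove Theorem C. We use the following standard facts.
\begin{itemize}
\item[(a)] A non-trivial valuation of $k$ has finite height, because $k$ has finite transcendence degree. So it has a coarsening $v$ of height one. There are at most $[F:k]$ extensions of $v$ to $F$, all of height one. The intersection $\widetilde\OO$ of their valuation rings is the integral closure of $\OO_v$ in $F$. By separability, $\widetilde\OO$ lies in a finitely generated $\OO_v$-submodule of $F$. See \cite[Ch.~V--VI]{Bo}.
\item[(b)] The ring $\widetilde\OO$ is a Pr\"ufer domain. So every ring between $\widetilde\OO$ and $F$ is an intersection of valuation rings of $F$ \cite[\S\S22, 26]{Gi}.
\item[(c)] (Wedderburn) The minimal polynomial over $F$ of $x\in D$ factors in $D[t]$ as $\prod(t-x_i)$, where the $x_i$ are conjugates of $x$ \cite[(16.9)]{La}.
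\end{itemize}

\begin{proof}[Proof of Theorem C]
Let $R$ be the ring of Proposition \ref{prop:R}. By hypothesis, each element of $N\cap k^\times$ or its inverse lies in $M_Y\subseteq R$. Proposition \ref{prop:val}, applied to $k$, $N\cap k^\times$ and $R\cap k$, gives a valuation ring $\OO_0$ of $k$ that is bounded in $D$. The field $k$ is not bounded, since otherwise $D$ would be bounded by Lemma \ref{lem:add}. So $\OO_0\ne k$, and we take a coarsening $v$ as in (a).

The maximal ideal of $\OO_v$ is non-zero and lies in $\OO_0$. Hence $\OO_v$ is bounded, and then so is $\widetilde\OO$. The additive group $R'$ generated by $\widetilde\OO R$ is therefore a bounded invariant subring. It contains $\OO_v$ and, by Lemma \ref{lem:level}(3), a $k$-basis of $D$.

\smallskip
(1) and (2): Let $U$ be as in \S6. Choose $u\ne0$ with $uR'\subseteq U$, and then a non-zero $c\in\OO_v$ with $cu^{-1}\in R'$. The element $\pi=c^m$ of $N\cap k^\times$ satisfies $\pi R'\subseteq uR'\subseteq U$. Now (1) follows from Lemma \ref{lem:level}(2), and (2) follows from $\pi\OO_v\subseteq T$.

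\smallskip
(3): The ring $A=R'\cap F$ contains $\widetilde\OO$ and is bounded, so $A\ne F$. By (b), $A=\bigcap_{w\in\Sigma}\OO_w$ for a non-empty set $\Sigma$ of extensions of $v$. By (c), the elements of $R'$ have minimal polynomials in $A[t]$, so their reduced traces lie in $A$. Take an $F$-basis $(e_j)$ of $D$ inside $R'$, and let $(e_j')$ be the dual basis for the reduced trace form. Then $R'$ lies in $L=\sum Ae_j'$, and $L$ is bounded.

Fix $w\in\Sigma$, and extend it to a real-valued valuation of an algebraic closure of $F$. Let $x\in\Dt$. We have $x^ie_jx^{-i}\in L$ for all $i\ge0$. So the values of the matrix entries of all powers of the $F$-linear map $z\mapsto xzx^{-1}$ are bounded below, and hence its eigenvalues have value $\ge0$. These eigenvalues are the ratios of the roots of the minimal polynomial of $x$. Thus all the roots have the same value, namely
\[
\widetilde w(x)=w(\Nrd x)/\deg D.
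\]
It follows that every extension of $w$ to a subfield $F(x)$ agrees there with the homomorphism $\widetilde w$. In particular $\widetilde w(x)\ge0$ implies $\widetilde w(1+x)\ge0$. So $\widetilde w$ is a valuation of $D$, and it is the only extension of $w$.

The ring $B=\{x\in D\mid\widetilde w(x)\ge0\text{ for all }w\in\Sigma\}$ consists of the elements whose minimal polynomial lies in $A[t]$. So $B$ contains the $e_j$ and $\Trd(B)\subseteq A$, which gives $B\subseteq L$. Hence $u'B\subseteq T$ for some $u'\in\Dt$. Then $N$ contains $1+u'B$, and so it is open in the topology defined by the valuations $\widetilde w$.
\end{proof}

\end{document}
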